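\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{defined}{Definition}
\newtheorem{remark}{Remark}
\def\Z{\mathbb Z}\def\N{\mathbb N}\def\Q{\mathbb Q}
\def\ff{\mathbf f}\def\uu{\mathbf u}\def\bi{\mathbf i}\def\bj{\mathbf j}
\def\cA{\mathcal A}\def\cI{\mathcal I}\def\cJ{\mathcal J}
\def\gl{\mathfrak{gl}}\def\osp{\mathfrak{osp}}
\def\ad{\mathrm{ad}}\def\Seq{\mathrm{Seq}}\def\sgn{\mathrm{sgn}}
\def\Hom{\mathrm{Hom}}\def\HOM{\mathrm{HOM}}\def\sdim{\mathrm{sdim}\,}

\title{Negative dg algebras and the positive halves of quantum supergroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the positive half of the quantum supergroup attached to an arbitrary symmetric integer matrix and parity function is categorified by a tower of negative dg algebras if and only if it is defined by Serre relations. This holds for all quantum Borcherds superalgebras, and fails for $\gl(m|n)$ with $m,n\ge2$.
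\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Khovanov and Lauda \cite{KL} and Rouquier \cite{Ro} realized one half of a quantum Kac--Moody algebra as the Grothendieck group of a tower of graded algebras. An isotropic odd simple root brings in the relation $\theta^2=0$, which Khovanov \cite{Kh} lifted by means of a differential. Khovanov and Sussan \cite{KS} then developed a theory of Grothendieck groups for negative dg algebras, meaning those that live in non-positive cohomological degrees, and used it to categorify $U_q^+(\gl(m|1))$. They asked for an extension to $\gl(m|n)$, and for a comparison of their indecomposable projective objects with the canonical basis of \cite{CHW}.

We determine exactly how far their theorem extends with negative dg algebras. Let $I$ be a set with a parity function and any symmetric bilinear form $\Z[I]\times\Z[I]\to\Z$. No sign or integrability condition is imposed. Let $\ff$ be the corresponding half quantum supergroup, the quotient of a free algebra by the radical of Lusztig's form. We attach to these data explicit dg algebras $R(\nu)$, $\nu\in\N[I]$, over any field. They form a \emph{negative tower}: a family of negative dg algebras with induction functors, whose simple modules are absolutely simple and obey the simplest case of the Mackey formula (Definition~\ref{tower}). Write $K$ for the Grothendieck group of compact dg modules, with the conventions of Section~\ref{groth}, and put $\cA=\Z[q,q^{-1}]$.

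\begin{thm}
The following conditions are equivalent.
\begin{enumerate}
\item The algebra $\ff$ is defined by the Serre relations of Definition~\ref{serre}.
\item The assignment $\theta_i\mapsto[R(i)]$ extends to an isomorphism of twisted bialgebras
$\gamma\colon{}_{\cA}\ff\to\bigoplus_\nu K(R(\nu))$.
\item For some negative tower $A$, the $\N[I]$-graded algebras $\ff$ and $\Q(q)\otimes_{\cA}\bigoplus_\nu K(A(\nu))$ are isomorphic.
\item The algebra $\ff$ has a homogeneous basis containing a basis of each of the subspaces $\theta_i\ff$ and $\ff\theta_i$.
\end{enumerate}
They hold for every Borcherds datum.
\end{thm}

Borcherds data may be of indefinite type and may have any number of isotropic odd simple roots. The standard datum of $\gl(m|1)$ is one of them, and for it $R(\nu)$ is the algebra of \cite{KS}. The implication (3)$\Rightarrow$(1) shows that no negative tower lifts a relation beyond the Serre relations. In particular, none categorifies $U_q^+(\gl(m|n))$ for $m,n\ge2$.

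We also sharpen the theorem of \cite{KS} in its original case. In characteristic zero the indecomposable projective objects give the canonical basis up to signs; Theorem~\ref{canonical} proves this for all symmetric Borcherds data without isotropic even simple roots. Over any field, the dg algebras for $\gl(m|1)$ and $\osp(2|2n)$ are quasi-isomorphic to ordinary graded algebras (Theorem~\ref{formal}).

\subsection{Related work}
Quiver Hecke superalgebras were introduced in \cite{KKT}. They categorify quantum Kac--Moody superalgebras without isotropic simple roots \cite{HW,KKO}. Imaginary simple roots are treated in \cite{KOP} in the even case, and by Wu \cite{Wu} for the Borcherds superalgebras of \cite{BKM}. These algebras have no differential. In \cite{Wu} the algebra on two strands of the same imaginary color has a one-dimensional module, so it does not lift $\theta_i^2=0$. For Borcherds data without isotropic odd simple roots, statement (2) is a variant of these earlier results. Our differential is the one used in \cite{Kh,KS}, where it is taken from work of Lipshitz, Ozsv\'ath and Thurston.

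The main new point is the necessity of (1), and above all the implication (4)$\Rightarrow$(1). Condition (4) is a weak form of the existence of a perfect basis \cite{BK}. Lemma~\ref{crystal} adapts the crystal arguments of \cite[Chapter 5]{Kl} and \cite{KL}. The Serre presentation for Borcherds data is not new (compare \cite{BKM,Wu}). We include a short proof in the manner of Gabber and Kac \cite{GK}; it uses the invariance of minimal relations under the full twist, as in \cite{Fa}.

\subsection{Outline}
Section~\ref{secf} studies the minimal relations of $\ff$ and proves (4)$\Rightarrow$(1). Section~\ref{sectower} treats general towers and proves (3)$\Rightarrow$(4). The dg algebras $R(\nu)$ are constructed in Section~\ref{secR}, and the proof is completed in Section~\ref{secmain}. The two refinements are in Section~\ref{secref}.

\section{The superalgebra $\ff$ and its minimal relations}\label{secf}

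\subsection{The bilinear form}
A \emph{datum} consists of a set $I$, a symmetric bilinear form $\mu\cdot\nu$ on $\Z[I]$ with integer values, and a homomorphism $p\colon\Z[I]\to\Z/2$. Put
\[
\chi(\mu,\nu)=(-1)^{p(\mu)p(\nu)}q^{-\mu\cdot\nu},\qquad \chi_i=\chi(i,i),\qquad (n)_i=1+\chi_i+\dots+\chi_i^{n-1}.
\]
A vertex $i$ is \emph{fermionic} if it is odd and $i\cdot i=0$. For all other vertices, $(n)_i\ne0$ when $n\geq1$.

For $i\ne j$ let $c_{ij}$ be the least $c\ge0$ with $\chi_i^c\chi(i,j)^2=1$, or $\infty$ if there is none. Thus $c_{ij}=0$ exactly when $i\cdot j=0$. If $0<c_{ij}<\infty$, then $i\cdot i\neq0$ and $c_{ij}=-2(i\cdot j)/(i\cdot i)$, and this number is even when $i$ is odd. Call $i$ \emph{real} if $i\cdot i>0$ or if $0<c_{ij}<\infty$ for some $j$, and \emph{imaginary} otherwise. A \emph{Borcherds datum} is one in which, for all $i\ne j$, we have $i\cdot j\le0$, and $c_{ij}<\infty$ whenever $i\cdot i>0$.

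Let $\ff'$ be the free $\Q(q)$-algebra on generators $\theta_i$, graded by $|\theta_i|=i$. Let $\Seq(\nu)$ be the set of sequences $\bi=(i_1,\dots,i_n)$ with sum $\nu$, and write $|\nu|=n$ and $\theta_{\bi}=\theta_{i_1}\cdots\theta_{i_n}$. Give $\ff'\otimes\ff'$ the product $(x\otimes y)(x'\otimes y')=\chi(|y|,|x'|)\,xx'\otimes yy'$, and let $\Delta$ be the homomorphism with $\Delta\theta_i=\theta_i\otimes1+1\otimes\theta_i$. Set $\kappa_i=(1-\chi_i^{-1})^{-1}$ for real $i$ and $\kappa_i=1$ for imaginary $i$. The symmetric form
\begin{equation}\label{form}
(\theta_{\bi},\theta_{\bj})=\kappa_{i_1}\cdots\kappa_{i_n}\sum_{w\in S_n,\ w\bi=\bj}\ \ \prod_{a<b,\ w(a)>w(b)}\chi(i_a,i_b)
\end{equation}
makes $\Delta$ adjoint to the product. As in \cite[\S1.2]{Lu}, its radical $\cI$ is an ideal and $\Delta\cI\subset\cI\otimes\ff'+\ff'\otimes\cI$. Put $\ff=\ff'/\cI$. Let ${}_{\cA}\ff$ be the $\cA$-subalgebra generated by all $\theta_i$ and by the elements $\theta_i^n/(n)_i!$ for real $i$.

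Let $r_i(x)\otimes\theta_i$ and $\theta_i\otimes l_i(x)$ be the components of $\Delta x$ in $\ff'\otimes\ff'_i$ and $\ff'_i\otimes\ff'$. Then
\[
r_i(xy)=\chi(i,|y|)r_i(x)y+x\,r_i(y),\qquad l_i(xy)=l_i(x)y+\chi(i,|x|)x\,l_i(y).
\]
An element of nonzero weight lies in $\cI$ if and only if its images under all the $r_i$ do.

\subsection{Serre relations}
The operator $\ad_i(x)=\theta_ix-\chi(i,|x|)x\theta_i$ obeys the same Leibniz rule as $l_i$. Fix $i\neq j$ and put $u_n=\ad_i^n(\theta_j)$. Induction on $n$ gives the standard formulas
\begin{equation}\label{ru}
r_i(\theta_i^n)=(n)_i\theta_i^{n-1},\qquad r_i(u_n)=0,\qquad r_j(u_n)=\prod_{s=0}^{n-1}\bigl(1-\chi_i^s\chi(i,j)^2\bigr)\,\theta_i^n .
\end{equation}

\begin{defined}\label{serre}
The \emph{Serre elements} are $\theta_i^2$ for fermionic $i$, and $\ad_i^{1+c_{ij}}(\theta_j)$ for $i\ne j$ with $c_{ij}<\infty$. Let $\cJ$ be the ideal they generate, and let $\uu=\ff'/\cJ$. We say that $\ff$ is \emph{defined by the Serre relations} if $\cI=\cJ$.
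\end{defined}

\begin{lemma}\label{small}
The Serre elements are primitive and lie in $\cI$, and $\cI_{ni}=\cJ_{ni}$ for all $n$ and $i$. If $i\neq j$ and $i$ is not fermionic, then $\cI_{ni+j}$ has the basis $u_s\theta_i^{n-s}$, $c_{ij}<s\le n$.
\end{lemma}

\begin{proof}
By \eqref{ru}, $\theta_i^n\in\cI$ exactly when $i$ is fermionic and $n\ge2$. Suppose $i$ is not fermionic. Then $u_s\in\cI$ exactly when $s>c_{ij}$. The elements $u_s\theta_i^{n-s}$, $0\le s\le n$, form a basis of $\ff'_{ni+j}$. Those with $s\le c_{ij}$ are independent modulo $\cI$: given a relation, apply $r_i^{n-s}$ for the least $s$ that occurs. This gives the last claim.

If $i$ is fermionic and $c_{ij}<\infty$, then $c_{ij}=0$ and $u_1\in\cI$ by \eqref{ru}. So every Serre element lies in $\cI$. It is primitive because $\cI$ vanishes in all smaller weights.
\end{proof}

In particular $\Delta$, $r_i$ and $l_i$ descend to $\uu$. Define $S\colon\ff'\to\ff'$ by $S(\theta_i)=-\theta_i$ and $S(xy)=\chi(|x|,|y|)S(y)S(x)$. For $J\subset I$ let $\rho_J$ be the projection onto the weight spaces supported on $J$. Writing $\Delta x=\sum x_1\otimes x_2$, put
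\[
\pi_J(x)=\sum x_1\,S\rho_J(x_2),\qquad \pi'_J(x)=\sum S\rho_J(x_1)\,x_2 .
\]
For $j\in J$, the two terms of $\Delta(x\theta_j)=\sum\chi(|x_2|,j)x_1\theta_j\otimes x_2+\sum x_1\otimes x_2\theta_j$ contribute opposite amounts to $\pi_J(x\theta_j)$. The same happens for $\pi'_J$, so
\begin{equation}\label{proj}
\pi_J(x\theta_j)=0=\pi'_J(\theta_jx)\qquad(j\in J).
\end{equation}
Taking $J=I$ shows that $S(x)=-x$ for primitive $x$. Hence $S$, $\pi_J$ and $\pi_J'$ descend to $\uu$, and $S=-1$ on the primitive elements of $\uu$ as well.

\subsection{A minimal further relation}
In this subsection we assume $\cI\ne\cJ$. Choose a minimal $\nu$ with $\cI_\nu\neq\cJ_\nu$, and replace $I$ by the support of $\nu$. By Lemma~\ref{small}, $|I|\ge2$. By minimality, the nonzero space
\[
X=\cI_\nu/\cJ_\nu\subset\uu_\nu
\]
consists of primitive elements.

\begin{lemma}\label{one}
\begin{enumerate}
\item If $J\subsetneq I$, then $X\cap\sum_{j\in J}\uu\theta_j=0$.
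\item If $i\ne j$, then $X\cap(\theta_i\uu+\uu\theta_j)=0$.
\item There are $i\neq j$ in $I$ with $i\cdot j\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $J\ne I$, both $\pi_J$ and $\pi'_J$ fix $X$ pointwise, so (1) follows from \eqref{proj}. The operator $\pi'_{\{i\}}$ kills $\theta_i\uu$ and preserves $\uu\theta_j$, so (2) follows from (1). If (3) failed, the generators would commute up to sign. Then $\uu_\nu\subset\uu\theta_i$ for each $i$, contrary to (1).
\end{proof}

It remains to study $\theta_i\uu+\uu\theta_i$. For $x$ of weight $\mu$ put
\[
Fx=\theta_ix,\qquad Ex=l_i(x)-\chi(i,\mu-i)\,r_i(x).
\]
By the Leibniz rules, these operators preserve $\uu\theta_i$ and satisfy
\begin{equation}\label{EF}
(EF-\chi_iFE)x=\bigl(1-\chi(i,\mu)^2\bigr)x .
\end{equation}
Induction on $n$ gives
\begin{align}
(EF^n-\chi_i^nF^nE)x&=(n)_i\bigl(1-\chi_i^{n-1}\chi(i,\mu)^2\bigr)F^{n-1}x,\label{EFn}\\
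(E^nF-\chi_i^nFE^n)x&=(n)_i\bigl(1-\chi_i^{1-n}\chi(i,\mu)^2\bigr)E^{n-1}x.\label{EnF}
\end{align}
We let $E$ and $F$ act on $\uu/\uu\theta_i$. By Lemma~\ref{one}, a nonzero $x\in X$ has nonzero image $\bar x$ there. Since $x$ is primitive, $E\bar x=0$.

\begin{lemma}\label{sl2}
Suppose $i\cdot i\ne0$ and $c_{ij}<\infty$ for all $j\ne i$. Then $(i\cdot\nu)/(i\cdot i)\le0$ and $X\cap(\theta_i\uu+\uu\theta_i)=0$.
\end{lemma}

\begin{proof}
Let $U$ be the subalgebra generated by the $\ad_i^s(\theta_j)$ with $j\ne i$ and $s\geq0$. It is stable under $\ad_i$, so $\sum_kU\theta_i^k$ is a left ideal containing $1$. Hence
\begin{equation}\label{U}
\uu=U+\uu\theta_i .
\end{equation}
By the Serre relations $\ad_i$ is locally nilpotent on $U$, so $F$ is locally nilpotent on $\uu/\uu\theta_i$.

Let $0\ne x\in X$, and choose $n\ge0$ with $F^n\bar x\ne0=F^{n+1}\bar x$. By \eqref{EFn}, $\chi(i,\nu)^2=\chi_i^{-n}$, which proves the inequality. Now suppose $\bar x=Fy$, and choose $k\ge1$ with $E^{k-1}y\ne0=E^ky$. Since $E^kFy=0$, formula \eqref{EnF} gives $\chi(i,\nu-i)^2=\chi_i^{k-1}$. Then $\chi_i^{n+k+1}=1$, which is impossible.
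\end{proof}

\begin{lemma}\label{ranktwo}
If $I=\{i,j\}$, then $X\cap(\theta_i\uu+\uu\theta_i)=0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{one}, $i\cdot j\ne0$. If $c_{ij}<\infty$, Lemma~\ref{sl2} applies. So let $c_{ij}=\infty$, and suppose $0\neq x=\theta_iy+z\theta_i\in X$. If $i$ is fermionic, then $F\bar x=0=E\bar x$. By \eqref{EF} we get $0=i\cdot\nu=\nu_j\,(i\cdot j)$, a contradiction.

Suppose $i$ is not fermionic. Let $M_n$ be the part of $\ff/\ff\theta_i$ of degree $n$ in $\theta_j$. We claim that $F$ is injective on $M_n$ for $n\ge1$.

Let $U\subset\ff$ be the subalgebra generated by the $u_s$. As in \eqref{U}, $\ff=U+\ff\theta_i$. Since $r_iU=0$, the two summands are orthogonal. The form on $\ff$ is nondegenerate, so $\ff=U\oplus\ff\theta_i$ and $U^\perp=\ff\theta_i$. By Lemma~\ref{small} all the $u_s$ are nonzero in $\ff$. Their images therefore form a basis of $M_1$, and $Fu_s=u_{s+1}$ there.

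The iterated coproduct induces a map $\delta\colon M_n\to M_1^{\otimes n}$. A representative of an element of its kernel is orthogonal to all products $u_{s_1}\cdots u_{s_n}$, so it lies in $U^\perp=\ff\theta_i$. Thus $\delta$ is injective. It intertwines $F$ with an operator that sends $u_{s_1}\otimes\dots\otimes u_{s_n}$ to a combination, with nonzero coefficients, of the $n$ tensors obtained by raising one index. That operator is injective, as the lexicographically largest term shows. This proves the claim.

Since $x$ vanishes in $\ff$, the claim shows that the image of $y$ lies in $\ff\theta_i$. By minimality of $\nu$ we get $y\in\uu\theta_i$. So $x\in\uu\theta_i$, contrary to Lemma~\ref{one}.
\end{proof}

\subsection{Two criteria for the equality $\cI=\cJ$}

\begin{prop}\label{adapted}
If $\ff$ has a homogeneous basis $B$ containing a basis of each $\theta_i\ff$ and of each $\ff\theta_i$, then $\cI=\cJ$.
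\end{prop}

\begin{proof}
Suppose not, and use the notation of the previous subsection. Let $b\in B$ have weight $\nu$. A preimage of $b$ in $\uu_\nu$ is a \emph{right lift} if it lies in some $\uu\theta_j$, and a \emph{left lift} if it lies in some $\theta_i\uu$. The elements of $B$ lying in $\bigcup_j\ff\theta_j$ span $\sum_j\ff\theta_j$, which contains $\ff_\nu$. So $b$ is one of them and has a right lift. Likewise it has a left lift.

If $|I|\ge3$, any two right lifts of $b$ are equal by Lemma~\ref{one}(1). If $|I|=2$, every right lift equals every left lift, by Lemmas~\ref{one}(2) and~\ref{ranktwo}. In both cases $b$ has a unique right lift.

By Lemma~\ref{one}(1), the map $(\uu\theta_j)_\nu\to(\ff\theta_j)_\nu$ is bijective. So the right lifts span every $(\uu\theta_j)_\nu$, and hence all of $\uu_\nu$. Then $\dim\uu_\nu\le\dim\ff_\nu$, which contradicts $X\ne0$.
\end{proof}

\begin{prop}\label{borcherds}
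For a Borcherds datum, $\cI=\cJ$.
\end{prop}

\begin{proof}
Suppose not, and keep the same notation. On $\uu_\nu$ the operator $S^2$ is the scalar $q^{-e}$, where $e=\sum_i\nu_i\,(i\cdot(\nu-i))$. Since $S=-1$ on $X$, we have $e=0$. A term of $e$ with $i\cdot i>0$ is negative by Lemma~\ref{sl2}. A term with $i\cdot i\le0$ is non-positive, and it is negative if $i\cdot j\ne0$ for some $j\neq i$. By Lemma~\ref{one}(3), $e<0$, a contradiction.
\end{proof}

\section{Towers of negative dg algebras}\label{sectower}

\subsection{Grothendieck groups}\label{groth}
Fix a field $\Bbbk$. Algebras and modules have a cohomological degree and three internal gradings: a $q$-degree and an auxiliary $t$-degree in $\Z$, and a parity. The parity governs all signs. Differentials are odd, raise the cohomological degree by one, and preserve the $q$- and $t$-degrees. ``Shift'' refers to the internal gradings, and $\HOM$ is the sum of the spaces of maps of all internal degrees. We write $\sdim$ for the superdimension graded by $q$-degree.

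A dg algebra $A$ is called \emph{negative} if $A^n=0$ for $n>0$ and the $t$-grading of $H=H^0(A)$ is bounded below with finite-dimensional pieces. The ideal of $H$ generated by the elements of sufficiently large $t$-degree has finite codimension and lies in positive $t$-degrees. It follows that $H$ has finitely many simple modules $L$ up to shift. They are finite-dimensional and have projective covers $P_L$. We call $L$ \emph{split} if $\HOM(L,L)=\Bbbk$, and we call $A$ split if every $L$ is.

Let $K(A)$ be the Grothendieck group of the compact derived category of $A$, modulo the relations that the parity shift acts by $-1$ and the $t$-shift by $1$. The $q$-shift makes it an $\cA$-module. A negative dg gradual algebra of \cite{KS} fits this setting, with $t$-degree equal to $q$-degree and parity equal to the cohomological degree modulo $2$. In that case $K(A)$ is the group $K_0(A)$ of \cite{KS}.

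We use the following result of Bondarko \cite[4.3.2, 5.2.2, 5.3.1]{Bo}. Suppose an idempotent complete triangulated category is generated, as a thick subcategory, by a set of objects with $\Hom(P,P'[n])=0$ for $n>0$. Then its Grothendieck group is the split Grothendieck group of the category of summands of finite sums of these objects.

Apply this to the shifts of $A$. The functor $H^0$ identifies the category of summands with that of finitely generated projective $H$-modules. So for split $A$ the module $K(A)$ is free on the classes $[P_L]$, one for each $L$ up to shift (compare \cite[Section 3]{KS}). For a projective $H$-module $P$ we have
\begin{equation}\label{mult}
[P]=\sum_L\overline{\sdim\HOM(P,L)}\,[P_L],\qquad\text{where }\bar q=q^{-1}.
\end{equation}
If $A$ and $A'$ are split, the simple modules over $H^0(A\otimes A')$ are the products $L\boxtimes L'$. They are split, and $K(A\otimes A')=K(A)\otimes_{\cA}K(A')$.

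\subsection{Towers}
Suppose we are given negative dg algebras $A(\nu)$, $\nu\in\N[I]$, with $A(0)=\Bbbk$, and an associative system of dg homomorphisms $A(\mu)\otimes A(\nu)\to A(\mu+\nu)$. These are required to be identities when $\mu=0$ or $\nu=0$. In general they send $1\otimes1$ to an idempotent $1_{\mu,\nu}$. Put $H(\nu)=H^0(A(\nu))$ and
\[
M\circ N=H(\mu+\nu)1_{\mu,\nu}\otimes_{H(\mu)\otimes H(\nu)}(M\boxtimes N).
\]

\begin{defined}\label{tower}
Such a system is a \emph{negative tower} if all the $A(\nu)$ are split and the following condition holds.

(M) Let $M$ and $N$ be simple modules over $H(\mu)$ and $H(\nu)$. Suppose no $\lambda\ne0$ satisfies both $1_{\mu-\lambda,\lambda}M\ne0$ and $1_{\lambda,\nu-\lambda}N\ne0$. Then the natural map $M\boxtimes N\to1_{\mu,\nu}(M\circ N)$ is bijective.
\end{defined}

Condition (M) is the case of the Mackey formula in which only one term survives. Derived induction makes $\bigoplus_\nu K(A(\nu))$ an algebra, and $[P][P']=[P\circ P']$ for projective modules.

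For a simple $H(\nu)$-module $L$, let $\varepsilon_i(L)$ be the largest $k$ with $1_{\nu-ki,ki}L\ne0$.

\begin{lemma}\label{crystal}
Let $k=\varepsilon_i(L)>0$ and $\mu=\nu-ki$.
\begin{enumerate}
\item The module $1_{\mu,ki}L$ over $H(\mu)\otimes H(ki)$ is simple, and it determines $L$.
\item Write this module as $M\boxtimes N$. Then $[P_M][P_N]-[P_L]$ is an $\cA$-combination of classes $[P_{L'}]$ with $\varepsilon_i(L')>k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a simple submodule $M\boxtimes N$ of $1_{\mu,ki}L$. By associativity and the maximality of $k$, we have $\varepsilon_i(M)=0$. So (M) gives $1_{\mu,ki}(M\circ N)=M\boxtimes N$. By adjunction $L$ is a quotient of $M\circ N$, whence $1_{\mu,ki}L=M\boxtimes N$. The subspace $M\boxtimes N$ generates $M\circ N$, so $1_{\mu,ki}$ kills every proper submodule. Therefore $M\circ N$ has a unique simple quotient. This proves (1).

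We have $\HOM(P_M\circ P_N,L')=\HOM(P_M\boxtimes P_N,1_{\mu,ki}L')$. This vanishes if $\varepsilon_i(L')<k$. If $\varepsilon_i(L')=k$, then by (1) it vanishes unless $L'$ is a shift of $L$, and it equals $\Bbbk$ for $L'=L$. Now apply \eqref{mult}.
\end{proof}

\begin{prop}\label{span}
In a negative tower, the classes $[P_L]$ with $\varepsilon_i(L)>0$ form an $\cA$-basis of $\sum_{k\ge1}K(A(\nu-ki))\,K(A(ki))$. The mirror statement holds for $\sum_{k\ge1}K(A(ki))\,K(A(\nu-ki))$.
\end{prop}

\begin{proof}
By adjunction and \eqref{mult}, the sum lies in the span of these classes. The reverse inclusion follows from Lemma~\ref{crystal}(2) by descending induction on $\varepsilon_i(L)$. Definition~\ref{tower} is left-right symmetric, which gives the mirror statement.
\end{proof}

\section{The dg algebras $R(\nu)$}\label{secR}

\subsection{Generators and relations}
Let the datum be arbitrary. Put $Q_{ii}=0$, and $Q_{ij}=1$ if $i\ne j$ and $i\cdot j=0$. For the remaining pairs put
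\[
Q_{ij}(u,v)=u^{c_{ij}}+v^{c_{ji}},\qquad\text{where }u^\infty=v^\infty=0 .
\]
Everything before Section~\ref{secref} works equally well with either of two changes, provided $Q_{ij}(u,v)=Q_{ji}(v,u)$. One may change the signs of the two terms. One may also take $Q_{ij}=\pm(u-v)^{c_{ij}}$ for even $i,j$ with $0<c_{ij}=c_{ji}<\infty$. In all cases $Q_{ij}$ does not involve $u$ if $i$ is imaginary, and it is even in $u$ if $i$ is odd.

Let $n=|\nu|$. The algebra $R(\nu)$ is generated by orthogonal idempotents $e(\bi)$, $\bi\in\Seq(\nu)$, with sum $1$, by dots $y_1,\dots,y_n$, and by crossings $\psi_1,\dots,\psi_{n-1}$. Write $e=e(\bi)$, $i=i_a$, $j=i_{a+1}$ and $\epsilon=(-1)^{p(i)p(j)}$. The internal degrees are
\[
\begin{array}{c|c|c|c}
&q\text{-degree}&t\text{-degree}&\text{parity}\\ \hline
y_ae&i\cdot i&|i\cdot i|&p(i)\\
\psi_ae&-i\cdot j&-|i\cdot i|\text{ if $i=j$ is real, otherwise }|i\cdot j|&p(i)p(j)
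\end{array}
\]
The crossing $\psi_ae$ has cohomological degree $-1$ if $i=j$ is fermionic. All other generators have cohomological degree $0$. The relations are:
\begin{enumerate}
\item[(R1)] $y_ae=ey_a$ and $\psi_ae=e(s_a\bi)\psi_a$, and $y_ae=0$ if $i$ is imaginary.
\item[(R2)] Dots and crossings on disjoint sets of strands supercommute.
\item[(R3)] Both $(y_a\psi_a-\epsilon\psi_ay_{a+1})e$ and $(\psi_ay_a-\epsilon y_{a+1}\psi_a)e$ equal $e$ if $i=j$ is real, and $0$ otherwise.
\item[(R4)] $\psi_a^2e=Q_{ij}(y_a,y_{a+1})e$.
\item[(R5)] The element $(\psi_a\psi_{a+1}\psi_a-\psi_{a+1}\psi_a\psi_{a+1})e$ is zero unless $i_{a+2}=i$ is real. In that case put $D=Q_{ij}(y_a,y_{a+1})-Q_{ij}(y_{a+2},y_{a+1})$. The element equals
\[
\frac{D}{y_a-y_{a+2}}\,e\quad(i\text{ even}),\qquad (-1)^{p(j)}(y_a-y_{a+2})\frac{D}{y_a^2-y_{a+2}^2}\,e\quad(i\text{ odd}).
\]
\end{enumerate}
Set $d(\psi_ae)=e$ if $i=j$ is fermionic, and let $d$ kill the other generators. For Borcherds data the $t$-degree equals the $q$-degree. For $\gl(m|1)$ we recover the dg algebra of \cite{KS}.

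\begin{lemma}
The map $d$ extends to an odd derivation of $R(\nu)$ with $d^2=0$.
\end{lemma}

\begin{proof}
Compatibility with (R1)--(R4) is immediate. For (R5) take $a=1$, let $m$ be fermionic, and let $j\neq m$. The two triple products have the same differential. On the sequences $mmj$, $jmm$, $mjm$ and $mmm$ it is, respectively,
\[
\psi_1\psi_2e,\qquad\psi_2\psi_1e,\qquad(-1)^{p(j)}Q_{mj}(0,y_2)e,\qquad(\psi_1\psi_2+\psi_2\psi_1)e .
\]
On all other sequences $d$ kills every term. Finally, $d^2$ is a derivation that kills the generators.
\end{proof}

Choose a reduced expression for each $w\in S_n$, and let $\psi_w$ be the corresponding product of crossings.

\begin{prop}\label{basis}
The elements $\psi_wy_1^{k_1}\cdots y_n^{k_n}e(\bi)$, with $k_a=0$ whenever $i_a$ is imaginary, form a basis of $R(\nu)$.
\end{prop}

\begin{proof}
The relations are defined over $\Z$. Modulo terms with fewer crossings, and up to sign, dots slide through crossings, the braid relations hold, and $\psi_a^2=0$. So the given elements span over $\Z$, and it suffices to prove independence over $\Q$.

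Treating every vertex as real in (R1)--(R5), with the same $Q_{ij}$, gives the quiver Hecke superalgebra $\widehat R(\nu)$ of \cite{KKT}, up to the sign of the crossings of two equal even colors. By \cite[Corollary 3.15]{KKT}, the elements $\psi_wy^ke(\bi)$ with unrestricted $k$ form a basis of $\widehat R(\nu)$. The $Q_{ij}$ do not involve the variables of imaginary vertices. Hence there is a homomorphism $R(\nu)\to\widehat R(\nu)$ preserving the idempotents, the crossings and the dots on real strands. It sends our elements to distinct basis vectors.
\end{proof}

Thus $R(\nu)$ is negative. Its zeroth cohomology $H(\nu)$ is the quotient of $R(\nu)^0$ by the ideal generated by those $e(\bi)$ in which two equal fermionic letters are adjacent.

\subsection{Induction and restriction}
Juxtaposition gives associative maps $R(\mu)\otimes R(\nu)\to R(\mu+\nu)$.

\begin{prop}\label{Rtower}
The $R(\nu)$ form a negative tower. The $\cA$-module $K(R(ki))$ is generated by $[R(i)]^k/(k)_i!$ if $i$ is real, and by $[R(i)]^k$ otherwise.
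\end{prop}

\begin{proof}
We first check (M). By Proposition~\ref{basis}, $M\circ N$ is the zeroth cohomology of
\[
R(\mu+\nu)1_{\mu,\nu}\otimes_{R(\mu)\otimes R(\nu)}(M\boxtimes N)=\bigoplus_w\psi_w\otimes(M\boxtimes N),
\]
where $w$ runs over the shuffles of the two blocks. Suppose $w\ne1$ and $1_{\mu,\nu}\psi_we(\bi\bj)\ne0$, with $\bi\in\Seq(\mu)$ and $\bj\in\Seq(\nu)$. Then $w$ moves a nonempty final segment of $\bi$ into the second block, and an initial segment of $\bj$ of the same weight into the first. The hypothesis of (M) forces $e(\bi)M\boxtimes e(\bj)N=0$. So $1_{\mu,\nu}$ kills all summands with $w\ne1$, which proves (M).

Next take $\nu=ki$. If $i$ is real, $R(ki)$ is the even or odd nilHecke algebra. It is the endomorphism algebra of a free module of graded superrank $\overline{(k)_i!}$ over a connected graded algebra (\cite[\S2.2]{KL}, \cite[\S2]{EKL}). So it has one simple module $L$ up to shift, $L$ is split, and $[R(ki)]$ is a unit times $(k)_i![P_L]$. If $i$ is fermionic, then $H(i)=\Bbbk$ and $H(ki)=0$ for $k\ge2$. For the other imaginary $i$, the crossings generate a nilpotent ideal of codimension one. This proves the second assertion and shows that $R(ki)$ is split.

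Finally, any simple $H(\nu)$-module $L$ with $\nu\neq0$ has $k=\varepsilon_i(L)>0$ for some $i$. The proof of Lemma~\ref{crystal}(1) uses splitness only for $R(\nu-ki)$ and $R(ki)$, which we may assume by induction on $|\nu|$. Restriction embeds $\HOM(L,L)$ in $\HOM(M\boxtimes N,M\boxtimes N)=\Bbbk$.
\end{proof}

Put $K(R)=\bigoplus_\nu K(R(\nu))$. Define an algebra homomorphism
\[
\gamma\colon\ff'\to\Q(q)\otimes_{\cA}K(R),\qquad\gamma(\theta_{\bi})=[R(\nu)e(\bi)].
\]

\begin{prop}\label{res}
The restriction functors $M\mapsto1_{\mu,\nu}M$ preserve compactness, and $\gamma$ intertwines $\Delta$ with the resulting coproduct.
\end{prop}

\begin{proof}
By Proposition~\ref{basis}, $1_{\mu,\nu}R(\mu+\nu)e(\bi)$ is the direct sum of the modules $(R(\mu)\otimes R(\nu))\psi_we(\bi)$. Here $w$ runs over the inverse shuffles with $w\bi\in\Seq(\mu)\times\Seq(\nu)$. The differential removes crossings, so it preserves the filtration by the length of $w$. The subquotient belonging to $w$ is $(R(\mu)\otimes R(\nu))e(w\bi)$, shifted by the degree of $\psi_we(\bi)$. This proves compactness.

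The translation functor changes both the cohomological degree and the parity. So a shift of the cohomological degree alone acts trivially on $K$. The shift by the degree of $\psi_we(\bi)$ therefore multiplies classes by $\prod\chi(i_a,i_b)$, taken over the inversions of $w$. These are the coefficients of $\Delta\theta_{\bi}$.
\end{proof}

\section{Main theorem}\label{secmain}

\subsection{The kernel and image of $\gamma$}

\begin{prop}\label{sandwich}
For every datum, $\cJ\subset\ker\gamma\subset\cI$. The $\cA$-algebra $K(R)$ is generated by the $\gamma(\theta_i)$ and by the $\gamma(\theta_i^k/(k)_i!)$ with $i$ real.
\end{prop}

\begin{proof}
Every simple module of nonzero weight has $\varepsilon_i>0$ for some $i$. So the last claim follows from Propositions~\ref{span} and~\ref{Rtower} by induction on $|\nu|$.

The map $\gamma$ is injective on each $\ff'_j$. If $\gamma(x)=0$, then by Proposition~\ref{res} the iterated coproduct of $x$ has zero component in every $\ff'_{j_1}\otimes\dots\otimes\ff'_{j_n}$. Hence $x\in\cI$.

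It remains to show that $\gamma$ kills the Serre elements. For fermionic $i$ we have $K(R(2i))=0$. If $c_{ij}=0$, the crossing is invertible and gives $\gamma(\theta_i\theta_j)=\chi(i,j)\gamma(\theta_j\theta_i)$. Now let $0<c_{ij}<\infty$ and $n=c_{ij}+1$. We claim that every simple $H(ni+j)$-module $L$ has $\varepsilon_i(L)>0$.

Otherwise $L=e(i,\dots,i,j)L$, and $\psi_nL=0$. Then $y_{n+1}L$ is a submodule. It is proper for reasons of $t$-degree, so it is zero. Relation (R4) now gives $y_n^{n-1}L=0$. Let $v\ne0$ have the lowest $t$-degree in $L$. For $a<n$ we have $\psi_av=0$, so (R3) gives
\[
\psi_1\cdots\psi_ay_{a+1}^av=\sum_{b=0}^{a-1}\pm\,y_{a+1}^{a-1-b}\,\psi_1\cdots\psi_{a-1}y_a^bv .
\]
For $b<a-1$ the vector $\psi_1\cdots\psi_{a-1}y_a^bv$ has lower degree than $v$, so it vanishes. By induction, $\psi_1\cdots\psi_{n-1}y_n^{n-1}v=\pm v$. This contradiction proves the claim.

By the claim, Proposition~\ref{span} and the surjectivity of $\gamma$, the kernel of $\gamma$ contains an element $\theta_i^n\theta_j-z\theta_i$ of weight $ni+j$. This element is nonzero and lies in $\cI$. By Lemma~\ref{small} it is a multiple of $\ad_i^n(\theta_j)$.
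\end{proof}

\subsection{Identification of the Grothendieck group}

\begin{theorem}\label{main}
For every datum and every field, conditions (1)--(4) of the introduction are equivalent. They hold for Borcherds data.
\end{theorem}

\begin{proof}
If $\cI=\cJ$, then Propositions~\ref{res} and~\ref{sandwich} give (2). Condition (2) implies (3) by Proposition~\ref{Rtower}. Assume (3). Since $\ff_{ki}$ is spanned by $\theta_i^k$, the two sums in Proposition~\ref{span} become $(\ff\theta_i)_\nu$ and $(\theta_i\ff)_\nu$ over $\Q(q)$. So the classes $[P_L]$ satisfy (4). Proposition~\ref{adapted} gives (4)$\Rightarrow$(1), and Proposition~\ref{borcherds} gives the last assertion.
\end{proof}

For Borcherds data, Proposition~\ref{basis} and \eqref{form} also give $(\theta_{\bi},\theta_{\bj})=\sdim e(\bj)R(\nu)e(\bi)$.

\begin{corollary}\label{glmn}
For the standard simple roots and $m,n\geq1$, a negative tower categorifies $U_q^+(\gl(m|n))$ if and only if $\min(m,n)=1$.
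\end{corollary}

\begin{proof}
If $\min(m,n)=1$, then either the form or its negative is a Borcherds datum. Negating the form replaces $q$ by $q^{-1}$, so it does not affect (1).

Let $m,n\ge2$, and put $a=m-1$ and $b=m+1$. By \cite{Ya} or \cite[Section 2]{KS}, the radical contains
\[
z=(q+q^{-1})\theta_{mabm}-\theta_{ambm}-\theta_{mamb}-\theta_{mbma}-\theta_{bmam}.
\]
Elements of $\cJ$ of this weight involve only words containing $mm$, $ab$ or $ba$. So $z\notin\cJ$.
\end{proof}

\begin{remark}
In the setting of \cite{KS}, where the parity is the cohomological degree modulo $2$, this obstruction does not need (M). Monomials in the projective classes of weights $i\in I$ then have coefficients in $\N[q,q^{-1}]$ in the basis $[P_L]$. The relation $\theta_mz=0$ reads $\theta_{mambm}+\theta_{mbmam}=0$, so both monomials would vanish. But they span their weight space, which is nonzero by the PBW theorem.
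\end{remark}

\section{Canonical bases and cohomology}\label{secref}

\subsection{Indecomposable projective objects}
Replacing $w$ by $w_0w$ in \eqref{form} shows that $\cI$ is stable under the involution with $\bar q=q^{-1}$ and $\bar\theta_i=\theta_i$. So this involution acts on $\ff$.

\begin{theorem}\label{canonical}
Take a Borcherds datum in which every real vertex is even with $i\cdot i=2$, and no even vertex has $i\cdot i=0$. Let $\Bbbk$ have characteristic zero, and take $Q_{ij}=\pm(u-v)^{-i\cdot j}$ for real $i\neq j$. After suitable shifts of the simple modules, the elements $b_L=\gamma^{-1}[P_L]$ satisfy
\[
\overline{b_L}=b_L,\qquad(b_L,b_{L'})\in\delta_{L,L'}+q\Z[[q]].
\]
The $\pm b_L$ are the only bar-invariant $b\in{}_{\cA}\ff_\nu$ with $(b,b)\in1+q\Z[[q]]$.
\end{theorem}

\begin{proof}
We give the imaginary strands distinct colors and compare with an ordinary quiver Hecke algebra.

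\emph{Step 1: the auxiliary datum.} Fix $\nu$. Form $\tilde I$ from the support of $\nu$ by replacing each imaginary $i$ with $\nu_i$ copies. Let $x\mapsto x^\flat$ be the projection to $I$. Declare all vertices even, and put $x\cdot x=2$ and $x\cdot x'=x^\flat\cdot x'^\flat$ for $x\ne x'$. This is a symmetric Cartan datum; let $\tilde\ff$ be its algebra. Let $\tilde\nu$ be the lift of $\nu$ that contains each copy once. The group $G=\prod_{i\text{ imaginary}}S_{\nu_i}$ acts by automorphisms of the new datum. For $\bi\in\Seq(\nu)$, let $\tilde\bi$ be the lift in which the copies of each vertex appear in increasing order.

In a sequence $\bj\in\Seq(\tilde\nu)$, the letters lying over odd vertices are distinct. Let $o(\bj)$ be the order in which they appear, and let $\sgn(\bj)$ be its sign relative to a fixed order. Then $\sgn(g\bj)=\sgn(g)\sgn(\bj)$ for a character $\sgn$ of $G$. Put $\phi(\theta_{\bj})=\sgn(\bj)\theta_{\bj^\flat}$. Formula \eqref{form} gives
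\begin{equation}\label{polar}
(\phi x,\phi x')=(1-q^2)^N\sum_{g\in G}\sgn(g)\,(x,gx'),\qquad N=\sum_{i\text{ imaginary}}\nu_i .
\end{equation}
So $\phi$ descends to a map $\tilde\ff_{\tilde\nu}\to\ff_\nu$, which commutes with the bar involutions.

\emph{Step 2: lifting simple modules.} Let $\tilde R$ be the quiver Hecke algebra of weight $\tilde\nu$ with polynomials $\pm(u-v)^{-x\cdot x'}$. Choose the signs so that, for $x^\flat\neq x'^\flat$, these become $Q_{x^\flat x'^\flat}$ when the variables of the copies are set to zero.

Let $L$ be a simple $H(\nu)$-module. The relations are homogeneous in the number of crossings of equal imaginary colors, and this number is bounded by Proposition~\ref{basis}. So these crossings generate a nilpotent ideal and kill $L$. The other generators change the parity exactly when they change $\sgn(\tilde\bi)$. After a parity shift we may therefore assume that $e(\bi)L$ is even if $\sgn(\tilde\bi)=1$ and odd otherwise. In particular $L$ stays simple when the parity is forgotten.

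The orders $o(\bj)$ are the vertices of a permutohedron. There is a sign function $\eta$ on its unoriented edges with product $-1$ around each square and $+1$ around each hexagon. Indeed, the polytope is contractible, and each of its three-dimensional faces (cube, hexagonal prism or truncated octahedron) has six squares.

Define an $\tilde R$-module $\tilde L$ by $e(\tilde\bi)\tilde L=e(\bi)L$, with all other $e(\bj)$ acting by zero. Dots and crossings act as on $L$, except that a crossing of two letters over odd vertices is multiplied by $\eta$ of the corresponding edge. The signs $\eta$ turn (R2) into ordinary commutation and leave the other relations unchanged. It remains to check relations that contain a crossing of two copies of one vertex $i$. In the quadratic relation, the right side acts by zero because the dots do if $i\cdot i<0$, and because the idempotent does if $i$ is fermionic. In the other relations every term contains such a crossing. Thus $\tilde L$ is a simple graded $\tilde R$-module, and it determines $L$ up to a $t$-shift.

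\emph{Step 3: comparison.} The canonical basis $\tilde B$ of $\tilde\ff$ is bar-invariant and $G$-stable, and $(b,b')\in\delta_{b,b'}+q\Z[[q]]$ on it \cite[Chapter 14]{Lu}. By \cite{VV}, it consists of the classes of the self-dual indecomposable projective modules. Shift $L$ so that $\tilde L$ is self-dual. Then there is $\tilde b_L\in\tilde B$ whose coordinate function $\tilde\lambda_L$ sends $\theta_{\bj}$ to the graded dimension of $e(\bj)\tilde L$, which is bar-invariant.

The element $\tilde b_L$ occurs only in monomials of the form $\theta_{\tilde\bi}$. Hence
\begin{equation}\label{free}
g\tilde b_{L'}=\tilde b_L\quad\text{only if}\quad g=1\text{ and }L'=L .
\end{equation}
By \eqref{mult}, the coordinate function $\lambda_L$ of $b_L$ satisfies $\lambda_L(\theta_{\bi})=\sgn(\tilde\bi)\tilde\lambda_L(\theta_{\tilde\bi})$. Equivalently, $\lambda_L(\phi x)=\sum_g\sgn(g)\tilde\lambda_L(gx)$. With \eqref{free} this gives $\phi(\tilde b_L)=b_L$. So $b_L$ is bar-invariant, and \eqref{polar} and \eqref{free} give the claim about $(b_L,b_{L'})$.

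Finally, if $b=\sum a_Lb_L$, then the lowest coefficient of $(b,b)$ is a sum of squares of coefficients of the $a_L$. So $(b,b)\in1+q\Z[[q]]$ forces $a_L\in\Z[q]$ and $\sum a_L(0)^2=1$. If $b$ is also bar-invariant, the $a_L$ are constants.
\end{proof}

\begin{corollary}
In characteristic zero, the indecomposable projective objects of type I in \cite{KS} give, up to shifts and signs, the canonical basis of $U_q^+(\gl(m|1))$ constructed in \cite{CHW}.
\end{corollary}

\begin{proof}
For $i<m$, multiply the dots of color $i$ and the $(i,i)$-crossings by $(-1)^i$. This turns the polynomials $u+v$ of \cite{KS} into $\pm(u-v)$. The basis of \cite[Section 7]{CHW} is integral, bar-invariant and almost orthonormal, so Theorem~\ref{canonical} applies.
\end{proof}

\subsection{Vanishing of cohomology}

\begin{theorem}\label{formal}
For the standard data of $\gl(m|1)$ and $\osp(2|2n)$, over any field, the projection $R(\nu)\to H(\nu)$ is a quasi-isomorphism.
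\end{theorem}

\begin{proof}
These are Borcherds data with one fermionic vertex, which we call $m$ in both cases. All other vertices are even and real. We may assume that $\Bbbk$ is algebraically closed. Put $k=\nu_m$ and $\ell=\binom k2$.

Let $Z$ be the ring of polynomials in the dots that are symmetric in each color. It is a polynomial ring in $|\nu|-k$ variables, it is central, and $dZ=0$. By Proposition~\ref{basis}, $R(\nu)$ is a complex of free $Z$-modules of finite rank in degrees $-\ell,\dots,0$. We show that the support of $H(\nu)$ has codimension at least $\ell$.

A closed point of $\operatorname{Spec}Z$ is a colored multiset of $|\nu|-k$ scalars. Suppose the fiber $M$ of $H(\nu)$ at this point is nonzero. Choose a nonzero simultaneous generalized eigenspace of the dots in some $e(\bi)M$, with eigenvalues $z_1,z_2,\dots$. These are zero at the fermionic positions, and the others make up the multiset.

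Suppose $z_a\ne0=z_{a+1}$. Put $\varphi=\psi_a$ if $i_a\ne i_{a+1}$, and $\varphi=\psi_ay_a-y_a\psi_a$ otherwise. Then $\varphi y_be(\bi)=y_{s_a(b)}\varphi e(\bi)$ for all $b$. In the first case $\varphi^2$ has the single eigenvalue $Q_{i_ai_{a+1}}(z_a,0)\neq0$ on our space, and in the second case $\varphi^2=1$. So the generalized eigenspace with positions $a$ and $a+1$ exchanged is also nonzero.

In this way we move all the zero eigenvalues to the left. Let $\mu$ be the total weight of their positions, so that $\mu_m=k$. Then $1_{\mu,\nu-\mu}M\ne0$. Hence $H(\mu)\ne0$, and $\ff_\mu\ne0$ by Theorem~\ref{main}.

By the PBW theorem \cite{Ya}, $\mu$ is a sum of positive even roots and of distinct positive odd roots. In these two types the even roots do not involve $m$, each odd root involves it once, and the positive odd roots have pairwise different heights. Therefore $|\mu|-k\ge0+1+\dots+(k-1)=\ell$. So at least $\ell$ of the scalars vanish, which proves the bound on the support.

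Every cohomology group of $R(\nu)$ is an $H(\nu)$-module, so its support obeys the same bound. If the cohomology in negative degrees were nonzero, localize at a minimal prime of its support. We get a free complex of length $\ell$ over a local ring of depth at least $\ell$, whose cohomology in negative degrees is nonzero and of finite length. The acyclicity lemma of Peskine and Szpiro \cite[Lemma 20.11]{Ei} says that no such complex exists.
\end{proof}

\begin{remark}
Theorem~\ref{main} makes no claim about dg algebras with components of positive cohomological degree, and we do not construct a categorification when $\cI\ne\cJ$. The theorem shows that any such construction, including one for the quartic relation of $\gl(2|2)$, must give up one of the conditions in the definition of a negative tower.
\end{remark}

\begin{thebibliography}{CHW}
\bibitem[BK]{BK} A. Berenstein and D. Kazhdan, \emph{Geometric and unipotent crystals II}, Contemp. Math. 433 (2007).
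\bibitem[BKM]{BKM} G. Benkart, S.-J. Kang and D. Melville, \emph{Quantized enveloping algebras for Borcherds superalgebras}, Trans. Amer. Math. Soc. 350 (1998).
\bibitem[Bo]{Bo} M. Bondarko, \emph{Weight structures vs. $t$-structures; weight filtrations, spectral sequences, and complexes}, J. K-Theory 6 (2010).
\bibitem[CHW]{CHW} S. Clark, D. Hill and W. Wang, \emph{Quantum shuffles and quantum supergroups of basic type}, Quantum Topol. 7 (2016), arXiv:1310.7523.
\bibitem[Ei]{Ei} D. Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Springer, 1995.
\bibitem[EKL]{EKL} A. Ellis, M. Khovanov and A. Lauda, \emph{The odd nilHecke algebra and its diagrammatics}, Int. Math. Res. Not. (2014).
\bibitem[Fa]{Fa} X. Fang, \emph{On defining ideals and differential algebras of Nichols algebras}, arXiv:1104.0973.
\bibitem[GK]{GK} O. Gabber and V. Kac, \emph{On defining relations of certain infinite-dimensional Lie algebras}, Bull. Amer. Math. Soc. 5 (1981).
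\bibitem[HW]{HW} D. Hill and W. Wang, \emph{Categorification of quantum Kac--Moody superalgebras}, Trans. Amer. Math. Soc. 367 (2015).
\bibitem[Kh]{Kh} M. Khovanov, \emph{How to categorify one-half of quantum $gl(1|2)$}, arXiv:1007.3517.
\bibitem[KKO]{KKO} S.-J. Kang, M. Kashiwara and S.-j. Oh, \emph{Supercategorification of quantum Kac--Moody algebras II}, arXiv:1303.1916.
\bibitem[KKT]{KKT} S.-J. Kang, M. Kashiwara and S. Tsuchioka, \emph{Quiver Hecke superalgebras}, J. Reine Angew. Math. 711 (2016), arXiv:1107.1039.
\bibitem[KL]{KL} M. Khovanov and A. Lauda, \emph{A diagrammatic approach to categorification of quantum groups I}, Represent. Theory 13 (2009).
\bibitem[Kl]{Kl} A. Kleshchev, \emph{Linear and projective representations of symmetric groups}, Cambridge University Press, 2005.
\bibitem[KOP]{KOP} S.-J. Kang, S.-j. Oh and E. Park, \emph{Categorification of quantum generalized Kac--Moody algebras and crystal bases}, Internat. J. Math. 23 (2012).
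\bibitem[KS]{KS} M. Khovanov and J. Sussan, \emph{A categorification of the positive half of quantum $gl(m|1)$}, Trans. Amer. Math. Soc. 369 (2017), arXiv:1406.1676.
\bibitem[Lu]{Lu} G. Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.
\bibitem[Ro]{Ro} R. Rouquier, \emph{2-Kac--Moody algebras}, arXiv:0812.5023.
\bibitem[VV]{VV} M. Varagnolo and E. Vasserot, \emph{Canonical bases and KLR-algebras}, J. Reine Angew. Math. 659 (2011).
\bibitem[Wu]{Wu} W. Wu, \emph{Quiver Hecke algebras for Borcherds--Cartan datum III: Categorification of quantum Borcherds superalgebras}, arXiv:2512.21073.
\bibitem[Ya]{Ya} H. Yamane, \emph{Quantized enveloping algebras associated with simple Lie superalgebras and their universal $R$-matrices}, Publ. Res. Inst. Math. Sci. 30 (1994).
\end{thebibliography}

\end{document}
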